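\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathcal F}

\title[Permanent mobility in non-holonomic Klein-Gordon lattices]{Non-holonomic Klein-Gordon lattices with conserved energy and momentum, and the permanent mobility of their kinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kevrekidis, Putkaradze and Rapti imposed momentum conservation on a Klein-Gordon lattice as a non-holonomic constraint. Their model loses energy conservation, and its improved kink mobility was observed numerically. We construct a smooth, reversible lattice with the same constraint which also conserves an energy $H\ge\sqrt{M^2+P^2}$, where $P$ is the momentum and $M$ the continuum kink mass. For general double-well potentials and every lattice spacing, each momentum is carried by a radiationless kink that is nonlinearly orbitally stable for all time. An arbitrarily weak kick makes a static kink travel forever. On fine lattices we obtain an explicit, asymptotically sharp bound on the kink velocity, valid for all time and for perturbations that need not be small. The scheme converges at second order.
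\end{abstract}

\maketitle

\section{Introduction}

Lattice kinks describe dislocations in crystals, fluxons in arrays of Josephson junctions and domain walls. They also appear whenever a field theory with several vacua is placed on a grid. Unlike their continuum counterparts, they typically radiate as they move and end up pinned by the Peierls-Nabarro potential \cite{PK}.

Several remedies are known. The static barrier can be removed by preserving the Bogomolny bound \cite{SW,Sp} or a discrete first integral \cite{K,DKY1}. Radiationless motion has been found at isolated velocities \cite{FZK,OPB}, and Barashenkov and van Heerden \cite{BH} obtained sine-Gordon and $\phi^4$ lattices with explicit kinks for a continuum of velocities. An exact solution, however, does not tell us whether a \emph{perturbed} kink keeps moving. In the continuum this follows from the joint conservation of energy and momentum \cite{HPW,KMMV}. The two laws are incompatible for standard nearest-neighbor lattices \cite{DKY2}, and for nonlinear polynomial nine-point schemes with centered multipliers \cite{Ka}. They coexist in Fourier-Galerkin truncations, whose couplings are dense, and in the integrable sine-Gordon lattice \cite{IK}. For ordinary finite differences, approximate conservation laws give control on fine grids over long but finite times \cite{OWW,BF}.

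Our starting point is the work of Kevrekidis, Putkaradze and Rapti \cite{KPR}, who enforced conservation of the centered-difference momentum through the Lagrange-d'Alembert principle. Their simulations show mobile kinks even at weak coupling, but their energy is not conserved when the momentum is nonzero.

Here we keep their constraint and the direction of their constraint force, and we recover an exact energy integral. As in \cite{KPR}, the equations consist of short-range terms whose coefficients involve a few lattice-wide scalars. We prove that the moving kinks are orbitally stable at every spacing $h$ (Theorem \ref{t1}). We also prove that the kink position $q$ of every solution of low energy obeys
\[
|M_h\dot q(t)-P|\le C\,(H-M)\qquad\text{for all }t,
\]
with an explicit mass $M_h$, and we identify the optimal constant as $h\to0$ (Theorem \ref{t2}). To our knowledge, these are the first all-time stability and mobility theorems for open sets of data in an unforced, undamped finite-difference discretization of a non-integrable Klein-Gordon equation.

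Three known ideas enter the construction. One is the moving energy of systems with affine constraints \cite{FS,BMB}. Another is the amended potential of the energy-momentum method \cite{SLM}. The third is the exact discrete Lagrangian \cite{MW}, or classically perfect action \cite{HN}. A moving energy normally comes from a continuous symmetry, which a lattice lacks. Our observation is that an amended potential built from the exact action has such a symmetry, and that invariance of this potential alone is enough.

Section \ref{s2} derives the model. Section \ref{s3} treats stability, mobility and the continuum limit. Section \ref{s4} summarizes the results and their limitations.

\section{Theoretical Setup and Proposed Discretization}\label{s2}

We discretize the equation
\begin{equation}\label{pde}
u_{tt}=u_{xx}-V'(u),\qquad V=\tfrac12f^2 .
\end{equation}
The function $f$ is smooth on $\mathbb R$, positive on $(-1,1)$, and has simple zeros at $\pm1$. We assume that $|f|$ is not integrable at either infinity and that $\kappa^2:=\sup(-V'')<\infty$. After rescaling, this covers the $\phi^4$, $\phi^6$ and sine-Gordon models. The static kink solves $\Phi'=f(\Phi)$, $\Phi(0)=0$, and has mass $M=\int_{-1}^1f$. The continuum kink of momentum $P$ has energy, speed and Lorentz factor
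\[
E_P=\sqrt{M^2+P^2},\qquad c=P/E_P,\qquad \gamma=E_P/M .
\]
For $\phi^4$ we have $f=1-u^2$, $\Phi=\tanh$, $M=4/3$ and $\kappa^2=2$.

Let $D$, $D_0$ and $\Delta$ be the forward, centered and second difference quotients with spacing $h$, so that $D_0^2=\Delta+\frac{h^2}4\Delta^2$. We write $\ip yz=h\sum y_nz_n$, with norm $\|\cdot\|$, and $\|z\|_1=\|z\|+\|Dz\|$. Configurations belong to the kink sector $\mathcal C=(\Phi(nh))_{n\in\mathbb Z}+\ell^2$. The momentum is
\begin{equation}\label{P}
P=-\ip{\dot u}{a},\qquad a=D_0u\ne0 ,
\end{equation}
which is that of \cite{KPR} multiplied by $-1/2$. The model of \cite{KPR} is $\ddot u=\Delta u-V'(u)+ra$, with $r$ chosen to keep $P$ fixed.

No other choice of force can conserve both $P$ and the standard energy $\frac12\|\dot u\|^2+\frac12\|Du\|^2+h\sum V(u_n)$. Indeed, if $\ddot u=F(u,\dot u)$ with $F$ continuous, energy conservation at small velocities gives $F(u,0)=\Delta u-V'(u)$. Then $\dot P=0$ requires $\ip{V'(u)}a\equiv0$, and differentiating in $u_n$ and $u_{n+1}$ shows that $V''$ is constant. The energy must therefore be modified as well.

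Fix the value $P$ of the constraint. Let $U$ be a smooth function on an open subset of $\mathcal C$, with gradient $G$, and let $Z$ be a smooth vector field there. We call $(U,Z)$ \emph{compatible} if
\begin{equation}\label{comp}
\ip GZ=0,\qquad \ip Za>0 .
\end{equation}
Put $Y=PZ/\ip Za$ and $\beta=P/\|a\|^2$. In terms of the co-moving velocity $w=\dot u+Y$, the affine constraint \eqref{P} becomes the homogeneous constraint $\ip wa=0$. We propose the dynamics
\begin{equation}\label{model}
\dot u=w-Y,\qquad \dot w=-G+\beta D_0w+ra .
\end{equation}
Since $D_0$ is skew, $\frac d{dt}\ip wa=r\|a\|^2-\ip Ga-\ip w{D_0(Y+\beta a)}$. Hence the momentum is conserved if
\begin{equation}\label{r}
r=\frac{\ip Ga+\ip w{D_0(Y+\beta a)}}{\|a\|^2}.
\end{equation}
With this multiplier, the energy
\begin{equation}\label{H}
H=\tfrac12\|w\|^2+U(u)
\end{equation}
is conserved too, because
\[
\dot H=\beta\ip w{D_0w}+r\ip wa-\ip GY=0 .
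\]

It remains to find a compatible pair that is consistent with \eqref{pde} and smooth at the kinks. For $\phi\in\Phi+H^1(\mathbb R)$, the least continuum energy of a state with profile $\phi$ and momentum $P$ is
\[
\F_P(\phi)=\frac{P^2}{2A}+\frac A2+\int V(\phi)\,dx,\qquad A=A(\phi)=\int\phi'^2dx .
\]
We choose
\begin{equation}\label{U}
U_P(u)=\inf\{\F_P(\phi):\ \phi(nh)=u_n\text{ for all }n\}.
\end{equation}
From $M=\int f(\phi)\phi'$ and the Cauchy-Schwarz inequality, $\F_P\ge E_P^2/(2A)+A/2\ge E_P$. Thus $H\ge E_P$, and
\begin{equation}\label{A}
\F_P(\phi)\le E\quad\Longrightarrow\quad A_-(E):=E-\sqrt{E^2-E_P^2}\ \le A\le 2E .
\end{equation}
The bound $\F_P\le E$ also controls $\sup|\phi|$, since $\int|f(\phi)\phi'|\le E$. It therefore controls the $H^1$ norms of $f(\phi)$ and $V'(\phi)$. Adding the piecewise linear interpolant of $z$ to an interpolant $\phi$ of $u$ gives
\begin{equation}\label{lip}
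U_P(u+z)\le\F_P(\phi)+C\|z\|_1\qquad(\|z\|_1\le1/C),
\end{equation}
with $C=C(E)$. In particular $U_P$ is continuous.

To compute $U_P$ we use the identity
\begin{equation}\label{J}
\F_P=J_\nu+\frac{(P-\nu A)^2}{2A},\qquad
J_\nu(\phi)=\nu P+\int\Big(\frac{1-\nu^2}2\phi'^2+V(\phi)\Big)dx .
\end{equation}
The functional $J_\nu$ can be minimized cell by cell. For $\lambda>0$ let
\[
S(b_0,b_1,\lambda)=\min\Big\{\int_0^h\Big(\frac\lambda2\phi'^2+V(\phi)\Big)dx:\ \phi(0)=b_0,\ \phi(h)=b_1\Big\}.
\]
Minimizers exist and solve $\lambda\phi''=V'(\phi)$. Call the triple $(b_0,b_1,\lambda)$ \emph{regular} if the minimizer is unique and has positive definite second variation.

Regular triples form an open set on which the minimizer depends smoothly on the data. To see this, note that the solution of $\lambda j''=V''(\phi)j$, $j(0)=0$, $j'(0)=1$, is positive on $(0,h]$. Shooting therefore gives a locally unique smooth branch of solutions of the boundary value problem. Minimizers for nearby data are bounded in $H^1$, hence in $C^2$. They converge in $C^1$ to the unique minimizer as the data converge, so they lie on this branch. On the regular set,
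\[
S_{b_0}=-\lambda\phi'(0),\qquad S_{b_1}=\lambda\phi'(h),\qquad S_\lambda=\tfrac12\int_0^h\phi'^2dx .
\]

Whatever the value of $h$, each solution of $\sqrt\lambda\,\phi'=f(\phi)$ is the minimizer of a regular triple. This is Bogomolny's argument \cite{B}. The action equals $\frac12\int(\sqrt\lambda\phi'-f(\phi))^2+\sqrt\lambda\int_{b_0}^{b_1}f$, and the second variation $\int(\sqrt\lambda\xi'-f'(\phi)\xi)^2$ is positive for $0\neq\xi\in H^1_0$. In particular the vacuum triples $(1,1,\lambda)$ and $(-1,-1,\lambda)$ are regular, and $S$ vanishes there together with its first derivatives.

Suppose that $u\in\mathcal C$ and that all triples $(u_n,u_{n+1},\lambda)$ are regular. Together with the vacuum triples they form a compact set. It follows that the cell minimizers join into a function $\phi\in\Phi+H^1$. It also follows that $\sum S$, $A(\phi)$ and the $\ell^2$ sequences of one-sided slopes $p_n^\pm=\phi'(nh\pm0)$ depend smoothly on $(u,\lambda)$ nearby. We call $(u,P)$ \emph{regular} if this situation occurs with
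\begin{equation}\label{nu}
\lambda=1-\nu^2>0,\qquad \nu A(\phi)=P .
\end{equation}

\begin{lemma}\label{l1}
The regular pairs $(u,P)$ form an open set, on which $\nu$ is unique and smooth. On this set
\begin{equation}\label{UG}
U_P(u)=\nu P+\sum_nS(u_n,u_{n+1},1-\nu^2),\qquad G_n=\frac\lambda h(p_n^--p_n^+),
\end{equation}
and $U_P$ is compatible with the vector field $X_n=\frac12(p_n^++p_n^-)$.
\end{lemma}

\begin{proof}
The function $\phi$ is the unique minimizer of $J_\nu$ among interpolants of $u$. By \eqref{J} and \eqref{nu} it is also the unique minimizer of $\F_P$. This gives the formula for $U_P$ and the uniqueness of $\nu$. Being a minimum of affine functions, $S$ is concave in $\lambda$. Hence $\partial_\nu(\nu A)=A-2\nu^2\partial_\lambda A\ge A>0$, and the implicit function theorem gives openness and smoothness. The expression for $U_P$ is stationary in $\nu$ by \eqref{nu}, which gives $G$.

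On the $n$th cell $\frac\lambda2\phi'^2-V(\phi)$ is a constant $I_n$, and $I_n\to0$ as $|n|\to\infty$. Since $\phi$ is continuous at the nodes,
\[
hG_nX_n=\tfrac\lambda2\big((p_n^-)^2-(p_n^+)^2\big)=I_{n-1}-I_n .
\]
Summing gives $\ip GX=0$.

Finally let $\phi_\pm(x)=\phi(nh\pm x)$ on $[0,h]$, so that $2X_n=\phi_+'(0)-\phi_-'(0)$. These are the unique minimizers from $u_n$ to $u_{n\pm1}$. If $u_{n+1}\ge u_{n-1}$, their maximum and minimum have the same boundary values and the same total action as $\phi_+$ and $\phi_-$. Uniqueness forces $\phi_+\ge\phi_-$, so $X_n\ge0$. By uniqueness for the initial value problem, $X_n=0$ only if $u_{n+1}=u_{n-1}$. The opposite case is symmetric. Thus $X_n$ has the sign of $a_n$, and $\ip Xa>0$.
\end{proof}

\emph{The proposed lattice is \eqref{model}--\eqref{r} with $(U,Z)=(U_P,X)$.} With $P$ read off from \eqref{P}, it is a single smooth second-order equation for $u$ on the regular states, and it has no adjustable parameter. It is invariant under lattice shifts and time reversal. The acceleration of a site depends on the sites within distance two and on finitely many lattice-wide scalars.

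Its relation to the standard lattice follows from Taylor's formula. With $N=V'(\phi)$ and $\Lambda(x)=1-|x|/h$,
\begin{equation}\label{tay}
\begin{aligned}
G_n&=-\lambda\Delta u_n+\frac1h\int_{-h}^h\Lambda(x)N(nh+x)\,dx,\\
X_n&=a_n-\frac1{2\lambda}\int_0^h\Lambda(x)\big[N(nh+x)-N(nh-x)\big]dx .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{Xa}
\|X-a\|\le C\lambda^{-1}h^2\|N'\|_{L^2}.
\end{equation}

We now show that the conservation laws keep solutions regular. Let
\[
K_s=\big(\Phi(\gamma(nh-s))\big)_{n\in\mathbb Z},\qquad s\in\mathbb R,
\]
be the sampled continuum kinks of momentum $P$. The function $\Phi(\gamma(x-s))$ solves the Bogomolny equation with $\lambda=\gamma^{-2}$, and $cA=c\gamma M=P$. So $(K_s,P)$ is regular for every $h$, with
\begin{equation}\label{onK}
\nu=c,\qquad U_P=E_P,\qquad G=0,\qquad X=-\partial_sK_s .
\end{equation}

\begin{lemma}\label{l2}
{\rm(a)} For all $h,P_0>0$ there are $\delta,C>0$ with the following property. If $|P|\le P_0$ and $U_P(u)\le E:=E_P+\delta$, then $(u,P)$ is regular and
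\[
\inf_s\|u-K_s\|^2\le C\,(U_P(u)-E_P).
\]
{\rm(b)} Suppose that $\kappa h<\pi$ and
\begin{equation}\label{reg}
|P|<c_hA_-(E),\qquad c_h=\sqrt{1-\kappa^2h^2/\pi^2}.
\end{equation}
If $U_P(u)\le E$, then $(u,P)$ is regular and $|\nu|\le|P|/A_-(E)$.

In both cases, every solution with momentum $P$ and $H\le E$ exists for all $t\in\mathbb R$.
\end{lemma}

\begin{proof}
(a) Take a nearly minimizing interpolant $\phi$ and put $\eta=\phi'/\gamma-f(\phi)$. Since $cP+M/\gamma=E_P$,
\[
\tfrac12\|\eta\|_{L^2}^2=J_c(\phi)-E_P\le\F_P(\phi)-E_P .
\]
Choose $s$ with $\phi(s)=0$, and set $\phi_0=\Phi(\gamma(\cdot-s))$ and $\xi=\phi-\phi_0$. Then $\xi(s)=0$ and $\xi'=\gamma(b\xi+\eta)$, where $b=\int_0^1f'(\phi_0+\tau\xi)d\tau$. Because $f'(1)<0$, there are $\delta_0,\omega>0$ such that $\gamma\int_y^xb\le C-\omega(x-y)$ for $s\le y\le x$, as long as $|\xi|\le\delta_0$ on $[s,x]$. On such an interval
\[
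|\xi(x)|\le C\int_s^xe^{-\omega(x-y)}|\eta(y)|\,dy .
\]
For small $\delta$ the right side is below $\delta_0$, so the bound holds for all $x\ge s$. The half-line $x\le s$ is treated in the same way, using $f'(-1)>0$. Young's inequality and the equation for $\xi$ give $\|\xi\|_{H^1}\le C\|\eta\|_{L^2}$, and sampling gives the stated estimate.

The set $\{(K_s,P):|P|\le P_0\}$ is compact modulo lattice shifts. It therefore has a uniform neighborhood of regular pairs on which $G$, $X/\ip Xa$, $a$ and $1/\|a\|$ are bounded and Lipschitz. For small $\delta$ this neighborhood contains $(u,P)$.

(b) If $|\nu|<c_h$, then $\lambda>\kappa^2h^2/\pi^2$. By Poincar\'e's inequality the cell actions are then uniformly convex, so all triples are regular. Let $\phi_\nu$ be the interpolant minimizing $J_\nu$. For $P=0$ take $\nu=0$. Otherwise we may assume $P>0$.

Choose $E'>E$ and $\nu_1<c_h$ with $P<\nu_1A_-(E')$, and an interpolant $\tilde\phi$ with $\F_P(\tilde\phi)\le E'$. Then $\nu_1A(\tilde\phi)>P$. By convexity, $J_{\nu_1}\le E'$ on the segment from $\tilde\phi$ to $\phi_{\nu_1}$. A point of this segment with $\nu_1A=P$ would have $\F_P=J_{\nu_1}\le E'$, contradicting \eqref{A}. Hence $\nu_1A(\phi_{\nu_1})>P$, and \eqref{nu} has a solution in $(0,\nu_1)$. The bound on $\nu$ follows from \eqref{A}.

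For global existence it suffices to bound $\|G\|$, $\|Y\|$ and $\|a\|^{\pm1}$ on the closed set $\{U_P\le E\}$. Then $(\dot u,\dot w)$ is bounded, so at any finite time the solution has a regular limit and can be continued. In case (a) these bounds were just obtained.

In case (b), $\|a\|^2\le\|Du\|^2\le A$, and \eqref{tay} bounds $G$. Telescoping a primitive of $f$ gives $M=h\sum a_nf(\phi(y_n))$ for some $y_n$ with $|y_n-nh|\le h$. Thus $M\le C\|a\|\|f(\phi)\|_{H^1}$, which bounds $\|a\|$ below. The initial slope of a cell minimizer has derivative $1/j(h)>0$ with respect to $b_1$, and the triples stay in a compact box of regular triples. Hence $X_n=\theta_na_n$ with $1/C\le\theta_n\le C$, which bounds $Y$.
\end{proof}

Condition \eqref{reg} is not a smallness assumption. For $\phi^4$ with $h=1$ and $|P|=1/4$, the highly discrete case of \cite{KPR}, it holds with $E=3$, more than twice the kink mass. In general it holds for all small $h$ as soon as $|P|<A_-(E)$, that is,
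\begin{equation}\label{reg0}
2|P|\,(E-|P|)<M^2 .
\end{equation}
This inequality is satisfied at $E=E_P$ for every $P$.

\section{Kink Dynamics and Continuum Limit}\label{s3}

We begin with the states of least energy at given momentum. Define
\[
m(s)=-\ip{\partial_sK_s}{D_0K_s},\qquad
M_k=\int\Phi'(x)\,\frac{\Phi(x+k)-\Phi(x-k)}{2k}\,dx .
\]
The function $m$ is positive and $h$-periodic. Also $M_k=M+O(k^2)$ and $0<M_k\le2/k$. For $\phi^4$, $M_k=\frac2k\big(\coth k-k/\sinh^2k\big)$.

To locate a perturbed kink, define $g$ on $(-1,1)$ by
\[
g(\Phi(x))=\frac{\Phi(x+h)-\Phi(x-h)}{2h},
\]
and set $g=0$ elsewhere. Let $f_+=f\mathbf 1_{(-1,1)}$ and $L=\max_{[-1,1]}|f'|$. Since $|(\log\Phi')'|\le L$, the function $g$ is Lipschitz and $e^{-Lh}f_+\le g\le e^{Lh}f_+$. Its primitive $\Theta(b)=\int_{-1}^bg$ has $\Theta(1)=M_h$. The \emph{position} of $u$ is
\[
q(u)=h\sum_n\big(\mathbf 1_{n\ge0}-\Theta(u_n)/M_h\big).
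\]
Because $|\Theta(b)/M_h-\mathbf 1_{b\ge0}|\le Cf_+(b)^2$, it differs from $h\sum(\mathbf 1_{n\ge0}-\mathbf 1_{u_n\ge0})$ by an amount bounded in terms of the energy. So $q/h$ counts, up to a bounded error, the net number of sites that have changed wells. By \eqref{P},
\begin{equation}\label{qdot}
M_h\dot q=-\ip{g(u)}{\dot u}=P+\ip{a-g(u)}{\dot u}.
\end{equation}

\begin{theorem}\label{t1}
Let $h>0$ be arbitrary. For each $P$, the solutions with $H=E_P$ are
\[
u_n(t)=\Phi\big(\gamma(nh-s(t))\big),\qquad \dot s=P/m(s).
\]
They are traveling waves of speed $\bar c=cM/M_{\gamma h}$, and every real speed occurs.

For each $P_0$ there are $\delta,C>0$ such that every solution with $|P|\le P_0$ and $H\le E_P+\delta$ is global and, for some $C^1$ function $s(t)$, satisfies
\begin{equation}\label{stab}
\|u-K_s\|+\Big\|\dot u-\frac P{m(s)}\partial_sK_s\Big\|+\Big|\dot s-\frac P{m(s)}\Big|\le C\sqrt{H-E_P}
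\end{equation}
for all $t\in\mathbb R$. In particular, data at a small distance $d$ in $\ell^2\times\ell^2$ from one of these kinks remain forever within $Cd$ of its translates.
\end{theorem}

\begin{proof}
By Lemma \ref{l2}(a), $H=E_P$ exactly when $w=0$ and $u=K_s$ for some $s$. There $G=0$ and $r=0$, so by \eqref{onK} the system reduces to $\dot s=P/m(s)$. The mean of $m$ is $\gamma M_{\gamma h}$. For $P\ne0$, $s$ therefore advances by $h$ in the time $h/\bar c$, and $u_{n+1}(t+h/\bar c)=u_n(t)$. The speed $\bar c$ is odd and continuous in $P$, and $|\bar c|\ge h|P|/2$, so it takes all real values.

Now put $\mu=\sqrt{H-E_P}$. Conservation of $H$ and $P$ and Lemma \ref{l2}(a) give, at every time, $\|w\|\le\sqrt2\mu$ and $\|u-K_{s'}\|\le C\mu$ for some $s'$. The derivative $\frac d{ds}q(K_s)=-\ip{g(K_s)}{\partial_sK_s}/M_h$ is positive, continuous and periodic. Hence $q(K_s)=q(u)$ defines a $C^1$ function $s(t)$, and $|s-s'|\le C\mu$. This bounds the first term of \eqref{stab}. The second is bounded because $\dot u=w-Y$ and $Y$ is Lipschitz. The third follows from $\dot s\,\ip{g(K_s)}{\partial_sK_s}=\ip{g(u)}{\dot u}$.

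Finally, $H-E_P$ is a smooth nonnegative function of the state which vanishes on the kinks. A perturbation of size $d$ thus has $\mu\le Cd$. It changes $P$, and with it the kink family, by $O(d)$.
\end{proof}

For fixed $P$ we have $\bar c=c+O(h^2)$. Speeds above $1$ are a lattice effect.

Estimate \eqref{stab} already keeps a moving kink from stopping when $\sqrt{H-E_P}\ll|P|$. That does not cover a kink launched by a generic kick, for which the two quantities are comparable. The next result does, because its error is linear in the excess energy.

\begin{theorem}\label{t2}
{\rm(i)} For every $h>0$ there are $\delta,C>0$ such that every solution with $H\le M+\delta$ is global and satisfies
\[
|M_h\dot q(t)-P|\le C\,(H-M)\qquad\text{for all }t\in\mathbb R.
\]
{\rm(ii)} Let $P$ and $E\ge E_P$ satisfy \eqref{reg0}. There are $h_0,C>0$ such that for $h\le h_0$ every solution with momentum $P$ and $H\le E$ is global and satisfies
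\begin{equation}\label{sharp}
|M_h\dot q(t)-P|\le H-M+Ch\qquad\text{for all }t\in\mathbb R .
\end{equation}
Such a kink is never trapped if $|P|>H-M+Ch$.
\end{theorem}

\begin{proof}
(i) We have $P^2\le H^2-M^2$ and $H\le E_P+\delta$, so Lemma \ref{l2}(a) applies. It gives global existence and
\[
\|\dot u\|\le\|w\|+C|P|\le C\sqrt{H-M}.
\]
Moreover $U_0(u)\le U_P(u)\le H$. The same lemma at momentum zero places $u$ within $C\sqrt{H-M}$ of a sampled static kink. On every such kink $a=g(u)$, by the definition of $g$. Hence $\|a-g(u)\|\le C\sqrt{H-M}$, and \eqref{qdot} gives the claim.

(ii) For small $h$, Lemma \ref{l2}(b) gives global existence and a lower bound on $\lambda$ independent of $h$. All errors below are uniform in $t$. Let $\phi$ be the optimal interpolant, and put $B=\int f_+(\phi)^2$ and $\alpha=\|a\|^2\le A$. Then
\begin{equation}\label{2H}
2H\ge\|w\|^2+P^2/A+A+B ,
\end{equation}
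so $B\le2(E-|P|)$. The derivative of $f_+(\phi)^2$ is bounded in $L^1$, so $\|f_+(u)\|^2=B+O(h)$. Since $f_+$ is Lipschitz and $\sum(u_{n+1}-u_n)^2\le hA$,
\[
\ip a{f_+(u)}=\sum_n\frac{f_+(u_n)+f_+(u_{n+1})}2(u_{n+1}-u_n)=M+O(h).
\]
Both estimates also hold with $g$ in place of $f_+$. By Cauchy-Schwarz and \eqref{reg0}, for small $h$,
\[
\alpha\ge\frac{(M-Ch)^2}{2(E-|P|)+Ch}>|P| .
\]
The function $x+P^2/x$ increases for $x>|P|$, so $\alpha+P^2/\alpha\le A+P^2/A$. By \eqref{Xa}, $Y=\beta a+O(h^2)$. As $\ip wa=0$, this gives $\|\dot u\|^2=\|w\|^2+P^2/\alpha+O(h^2)$. Now \eqref{qdot} and \eqref{2H} yield
\begin{align*}
2|M_h\dot q-P|&\le\|\dot u\|^2+\|a-g(u)\|^2\\
&=\|w\|^2+P^2/\alpha+\alpha+B-2M+O(h)\le2(H-M)+O(h).\qedhere
\end{align*}
\end{proof}

Consider the launching procedure of \cite{KPR}, in which $u_n(0)=\Phi(nh)$ and one site receives a velocity $\tau$. Then $P=\tau P_1$ with $P_1\ne0$. Also $H-M=O(\tau^2)$, since $H$ is smooth and minimal at $\tau=0$. Part (i) gives
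\[
\dot q(t)=\tau P_1/M_h+O(\tau^2)\qquad\text{uniformly for }t\in\mathbb R .
\]
Thus, however weak the coupling, every sufficiently small nonzero kick sends the kink to infinity.

The coefficient $1$ of $H-M$ in \eqref{sharp} cannot be lowered. Let $0<P<M/2$, and consider the continuum data $(\Phi+\xi_k,-\xi_k')$ with $\xi_k=k^{-1}\zeta(x)\sin kx$, $\zeta\in C_c^\infty$ and $\int\zeta^2=2P$. As $k\to\infty$, their momentum tends to $P$, their energy tends to $M+P$, and $\int f_+(\Phi+\xi_k)\xi_k'\to0$. Sample these data and rescale the velocity so that the momentum is exactly $P$. Letting $h\to0$ and then $k\to\infty$, and using \eqref{cons} below, we get $\dot q(0)\to0$ and $H-M\to P$.

We turn last to the continuum limit. So that solutions of any energy are covered, we first extend the model beyond the range of Lemma \ref{l2}. Fix $P$ and levels $E_P<E_1<E_2$ such that $E_2$ satisfies \eqref{reg0}, and let $h$ be so small that it satisfies \eqref{reg}. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ below $E_1$ and to $0$ above $E_2$. Put
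\[
U^0=\frac{P^2}{2\|a\|^2}+\frac12\|Du\|^2+h\sum V(u_n),\qquad \hat U=U^0+\chi(U_P)(U_P-U^0),
\]
\[
\hat X=a+\chi(U_P)(X-a),\qquad Z=\hat X-\vartheta\hat G,\qquad \vartheta=\ip{\hat X}{\hat G}/\|\hat G\|^2 .
\]
Here $\hat G=\nabla\hat U$, and we set $\vartheta=0$ where $U_P<E_1$, in agreement with Lemma \ref{l1}. The pair $(\hat U,Z)$ is compatible on the open set
\[
\{U_P<E_1\}\cup\{\hat G\ne0,\ \ip Za>0\}.
\]
So the extended model \eqref{model}--\eqref{r} conserves $P$ and its energy \eqref{H}. It coincides with the proposed lattice on $\{U_P<E_1\}$, and it leaves all solutions of that lattice with $H<E_1$ unchanged. Below, functions of $x$ are identified with their samples.

\begin{theorem}\label{t3}
Let $\psi$ solve \eqref{pde} with $(\psi-\Phi,\psi_t)\in C([0,T];H^5\times H^4)$, and let $P=-\int\psi_t\psi_x\,dx$. Take $u(0)=\psi(0)$, and take $\dot u(0)$ to be $\psi_t(0)$ plus the multiple of $a$ that makes \eqref{P} hold. For small $h$ the solution of the extended model exists on $[0,T]$ and satisfies
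\[
\|u-\psi\|_1+\|\dot u-\psi_t\|\le Ch^2 .
\]
Its energy differs from that of $\psi$ by $O(h^2)$.
\end{theorem}

\begin{proof}
Constants in this proof are independent of $h$, and remainders of sequences are measured in $\|\cdot\|$.

\emph{Step 1: consistency.} We claim that if $U_P(u)\le E_2$ and $\|\Delta u\|\le C$, then
\begin{equation}\label{cons}
|U_P-U^0|+\|G+(1-\beta^2)\Delta u-V'(u)\|+\|X-a\|_1\le Ch^2 .
\end{equation}
Let $\bar u$ be the piecewise linear interpolant. On each cell $\lambda(\phi-\bar u)''=N$ with zero boundary values, and $\lambda$ is bounded below. Hence
\[
\|\phi-\bar u\|_{L^2}+h\|\phi'-\bar u'\|_{L^2}\le Ch^2 .
\]
The discrete Sobolev inequality bounds $\sup|Du|$, and so $\sup|\phi'|$. We have $A=\|Du\|^2+\|\phi'-\bar u'\|_{L^2}^2$ and $\|Du\|^2-\|a\|^2=\frac{h^2}4\|\Delta u\|^2$. Therefore $A$, $\|Du\|^2$ and $\|a\|^2$ agree up to $O(h^2)$, and so do $\nu$ and $\beta$. Replacing $\phi$ by $\bar u$ in $\int V(\phi)$ and applying the trapezoidal rule bounds the first term of \eqref{cons}.

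The same replacement changes the integral term of $G$ in \eqref{tay} by $O(h^2)$. Expanding about $u_n$ then turns this term into $V'(u_n)$, with an error at most $Ch^2(|\Delta u_n|+|Du_n|^2+|Du_{n-1}|^2)$. This bounds the second term.

For the third, $D(X-a)$ is given by \eqref{tay} with $N$ replaced by its difference quotient of step $h$. The difference quotient of $\phi'$ has $L^2$ norm at most $\|\Delta u\|+2h^{-1}\|\phi'-\bar u'\|_{L^2}\le C$. Hence that of $N'=V''(\phi)\phi'$ is bounded in $L^2$, and \eqref{Xa} applies.

\emph{Step 2: the equations in a fixed frame.} Put $v=w-\beta a$ and $\varepsilon=Y-\beta a$. Then \eqref{model} becomes
\begin{equation}\label{vform}
\dot u=v-\varepsilon,\qquad \dot v=-\hat G+\beta^2D_0^2u+\beta D_0\varepsilon+\rho a,
\end{equation}
with $\rho=r-\dot\beta$. Differentiating $\ip va=-P$ gives
\[
\rho\|a\|^2=\ip{\hat G}a+\ip{v-\beta a}{D_0\varepsilon}.
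\]
Let $z=u-\psi$, $y=v-\psi_t$ and $d=\|z\|_1+\|y\|$, and assume for now that $d\le h^{3/2}$. Then $\|\Delta u\|\le C$ and $\|a\|\ge1/C$. With $\beta_*=P/A(\psi)$,
\[
|\beta-\beta_*|+|U^0(u)-\F_P(\psi)|\le C(h^2+d).
\]
Moreover $\chi:=\chi(U_P(u))$ equals $\chi(\F_P(\psi))+O(h^2+d)$. This follows from \eqref{cons} if $U_P(u)\le E_2$, and from \eqref{lip} otherwise. Since $\nabla U^0=-\Delta u+V'(u)+\beta^2D_0^2u$, estimate \eqref{cons} gives
\begin{equation}\label{Ghat}
\hat G=-(1-\beta^2)\Delta u+V'(u)+(1-\chi)\beta^2\tfrac{h^2}4\Delta^2u+O(h^2).
\end{equation}
The sums $\ip{\Delta u}a$ and $\ip{\Delta^2u}a$ telescope to zero. The sum $\ip{V'(u)}a$ is a trapezoidal approximation of $V(1)-V(-1)=0$, with error $O(\sum|u_{n+1}-u_n|^3)=O(h^2)$. Hence $\ip{\hat G}a$ and $\ip{\hat G}{\hat X}$ are $O(h^2)$.

\emph{Step 3: the denominators.} By \eqref{Ghat}, $\|\hat G-\Gamma\|\le C(h^2+d/h)$, where
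\[
\Gamma=-(1-\beta_*^2)\psi_{xx}+V'(\psi).
\]
In particular $\|\hat G\|_1\le C(1+d/h^2)$. If $\Gamma(t)=0$, integration shows that $\psi(t)$ is a kink profile of speed $\beta_*$ and momentum $P$, so $\F_P(\psi(t))=E_P$. Thus $\|\Gamma\|_{L^2}$ is bounded below on the compact set of times at which $\F_P(\psi)\ge(E_P+E_1)/2$. By \eqref{lip}, for small $h$ this set contains all times at which $U_P(u)\ge E_1$.

It follows that $\vartheta=O(h^2)$ at all times, and $\|Z-a\|_1\le C(h^2+d)$. So the state lies in the domain of the extended model, all denominators are bounded below, and
\[
\|\varepsilon\|_1+|\rho|\le C(h^2+d).
\]

\emph{Step 4: the error estimate.} Let $\sigma(t)=\chi(\F_P(\psi))\beta_*^2$. This function is $C^1$, and $0\le\sigma\le P^2/A_-(E_2)^2<1$ by \eqref{A}. Subtract \eqref{pde} from \eqref{vform}, and use \eqref{Ghat} and $\|\frac{h^2}4\Delta\|\le1$. The result is
\[
\dot z=y-\varepsilon,\qquad \dot y=\Delta z+\sigma\tfrac{h^2}4\Delta^2z+O(h^2+d).
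\]
Since $\frac{h^2}4\|\Delta z\|^2\le\|Dz\|^2$, the quantity
\[
\mathcal N=\|y\|^2+\|z\|^2+\|Dz\|^2-\sigma\tfrac{h^2}4\|\Delta z\|^2
\]
is comparable to $d^2$, and it satisfies $\dot{\mathcal N}\le C(\mathcal N+h^4)$. Initially $z=0$ and $y=O(h^2)$. Gronwall's inequality gives $d\le Ch^2$, which for small $h$ improves the assumption $d\le h^{3/2}$. The solution therefore continues to time $T$ with the stated bound. Finally,
\[
H=\tfrac12\|v\|^2-\frac{P^2}{2\|a\|^2}+\hat U,
\]
which by \eqref{cons} is the energy of $\psi$ up to $O(h^2)$.
\end{proof}

\section{Conclusions and Future Challenges}\label{s4}

We have shown that the non-holonomic momentum constraint of \cite{KPR} is compatible with an exact energy integral. For general double-well potentials, the resulting lattice (a) conserves the centered-difference momentum and an energy obeying the relativistic bound $H\ge\sqrt{M^2+P^2}$; (b) has orbitally stable radiationless kinks of every momentum at every spacing; (c) keeps kinks moving for all time under a condition on the two invariants alone; and (d) converges to the Klein-Gordon equation at second order.

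The construction has costs. The model is nonlocal through a few scalars, and we do not claim that it is Hamiltonian. Evaluating its force requires the cell action $S$ and the solution of the monotone scalar equation \eqref{nu}. The constants $\delta$ and $C$ in Theorems \ref{t1} and \ref{t2}(i) are not explicit, so we have not shown that the particular kick size simulated in \cite{KPR} at $h=1$ is covered by the mobility bound. Global existence is proved only in the ranges of Lemma \ref{l2}, and only the kink sector has been treated.

It is natural to ask whether the kinks are asymptotically stable, and whether a similar constraint can make breathers mobile. In higher dimensions the minimization \eqref{U} no longer separates into cells, so a different source of compatible pairs would be needed.

\end{document}
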